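\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\cal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\Large Intersecting Branes and Generalized Vortices\\[2mm] beyond the BPS Sectors}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

We study the least energy of the generalized vortices on D4-D4$'$ intersections for arbitrary magnetic charges $n_i$. In Suyama's theory with one D4$'$-brane we improve the Bogomol'nyi bound $2\pi\zeta|\sum n_i|$ to $2\pi\zeta\sum|n_i|$. This is the exact infimum in every sector, and only BPS and anti-BPS vortices attain it. For arbitrary gauge couplings and positive FI-parameters we find precisely the sectors in which the corresponding formula holds. Where it fails, there are energy-minimizing vortices which preserve no supersymmetry. For $Q_1$ D4-branes and $Q_2$ D4$'$-branes with $Q_1Q_2>1$, the original Bogomol'nyi bound is the exact infimum in all sectors if and only if $Q_1$ and $Q_2$ have a common factor.

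\section{Introduction}

Bound states of D-branes account for the entropy of extremal black holes \cite{SV}, and near-extremal ones are modelled by adding anti-branes \cite{HLM}. With the extremal case in mind, Suyama \cite{Su} constructed the Abelian gauge theory on the intersections of $Q_1$ D4-branes and $Q_2$ D4$'$-branes. He derived a Bogomol'nyi bound, gave evidence for vortices which saturate it, and interpreted them as D0-branes.

The BPS side of this problem is now well understood for $Q_2=1$. Han \cite{Han} proved existence and uniqueness for Suyama's equations with arbitrarily prescribed zeros. Yang \cite{Yang} had done so for any positive definite coupling matrix, which covers the equations of Schroers \cite{Sch}; see also \cite{GEN}. Venugopalan and Woodward \cite{VW} classified planar vortices for compact gauge groups acting with finite stabilizers on the vacua.

These results concern the first-order equations. For $Q_2=1$ they therefore reach only the sectors in which all charges $n_i$ have one sign. In the other sectors, which contain D0-branes on some intersections and anti-D0-branes on others, the Bogomol'nyi bound is weak and may even vanish. For a single Higgs field there are no such sectors, and Taubes \cite{Ta} showed that every finite-energy solution is BPS or anti-BPS.

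In this paper we treat all sectors, and we keep the second scalar $\tilde q$ of each hypermultiplet, which is set to zero in the energy bound of \cite{Su}. For $Q_2=1$ we prove that the least energy is $2\pi\sum\zeta_i|n_i|$ exactly when a simple condition on the couplings and charges holds. The condition always holds for Suyama's parameters. Arbitrarily small supersymmetric deformations violate it when $Q_1\ge3$, and they produce non-BPS energy minimizers.

To our knowledge these results are new. A bound with the absolute values inside the sum is written in eq.~(32) of \cite{Ed} for a related model with off-diagonal couplings. However, completing squares with one overall sign gives only the absolute value of the sum, and we shall see that the stronger form is false for a general coupling matrix. The coexisting vortices and antivortices of \cite{HY} are of a different kind: they are zeros and poles which together solve first-order equations.

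Section 2 fixes the theory and states three theorems. They are proved in section 3, first for $Q_2=1$ and then for general $Q_2$. We comment on them in section 4.

\section{Intersecting branes and topological sectors}

\subsection{Effective theory}

Each brane $a$ carries a $U(1)$ gauge field ${\bf A}_a$ with coupling $g_a>0$ and magnetic field $b_a=d{\bf A}_a$. We identify two-forms on the plane with functions. The intersection $i$ of a D4-brane and a D4$'$-brane carries scalars $q_i,\tilde q_i$ and an FI-parameter $\zeta_i>0$. Its charge vector $\tau_i\in{\bf Z}^{Q_1+Q_2}$ has the entry $+1$ at the first brane and $-1$ at the second. Put
\begin{gather*}
A_i=\tau_i\cdot{\bf A},\quad B_i=dA_i,\quad Dq_i=(d-iA_i)q_i,\quad D\tilde q_i=(d+iA_i)\tilde q_i,\\
\rho_i=|q_i|^2,\quad \tilde\rho_i=|\tilde q_i|^2,\quad w_i=\zeta_i-\rho_i,\quad f_i=q_i\tilde q_i .
\end{gather*}
The static energy is $E=\int_{{\bf R}^2}\E$, where
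\begin{equation}\label{full}
\E=\sum_a\Big(\frac{b_a^2}{2g_a^2}+\frac{g_a^2}2{\cal D}_a^2+2g_a^2|{\cal F}_a|^2\Big)+|Dq|^2+|D\tilde q|^2 ,
\end{equation}
${\cal D}=\sum\tau_i(w_i+\tilde\rho_i)$ and ${\cal F}=\sum\tau_if_i$. The neutral scalars only add non-negative terms and are omitted. Suyama's parameters are $g_a=g$ and $\zeta_i=\zeta$.

Suppose that the $\tau_i$ are linearly independent, as they are for $Q_2=1$. After dropping the free photons we have
\begin{equation}\label{energy}
\E=\tfrac12B\cdot\Gamma^{-1}B+|Dq|^2+|D\tilde q|^2+\tfrac12(w+\tilde\rho)\cdot\Gamma(w+\tilde\rho)+2\bar f\cdot\Gamma f
\end{equation}
with the positive definite matrix $\Gamma_{ij}=\sum_ag_a^2\tau_{ia}\tau_{ja}$. Since
\[
(w_i+\tilde\rho_i)^2+4|f_i|^2\ge w_i^2+2\zeta_i\tilde\rho_i+\tilde\rho_i^2 ,
\]
$\E$ controls $|w|^2+|\tilde q|^2+|\tilde q|^4$. We admit all finite-energy fields which are locally $H^1$ in some gauge. The Coulomb gauge will always serve.

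Let $D_\pm=D_1\pm iD_2$, and define
\[
j_i={\rm Im}(\bar q_iDq_i),\qquad J_i=2\,{\rm Im}(\overline{D_1q_i}D_2q_i)=\tfrac12(|D_-q_i|^2-|D_+q_i|^2),
\]
and likewise $\tilde j_i,\tilde J_i$. Then $dj_i=J_i-B_i\rho_i$ and $d\tilde j_i=\tilde J_i+B_i\tilde\rho_i$. The charge $n$ is defined by
\begin{equation}\label{charge}
2\pi\zeta_in_i=\int(J_i+B_iw_i).
\end{equation}
We check in section 3.1 that $n_i$ is the winding number of $q_i$ at infinity. Since $\tilde j_i$ is integrable, $\int(\tilde J_i+B_i\tilde\rho_i)=0$. With $|X|_*^2=X\cdot\Gamma^{-1}X$, the Bogomol'nyi identity is
\begin{equation}\label{bog}
E=2\pi\zeta\cdot n+\int\Big(\tfrac12|B-\Gamma(w+\tilde\rho)|_*^2+|D_+q|^2+|D_+\tilde q|^2+2\bar f\cdot\Gamma f\Big).
\end{equation}
The integral vanishes exactly for the BPS fields: $\tilde q=0$, $D_+q=0$, $B=\Gamma w$. They have all $n_i\ge0$. The anti-BPS fields are their images under $(A,q,\tilde q)\to(-A,\bar q,\bar{\tilde q})$.

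We use the following known theorem \cite{Yang}. Put $Z={\rm diag}(\zeta_i)$ and $\rho_i=\zeta_ie^{u_i}$. For any symmetric positive definite $\Gamma$ and any points $z_{is}$, $1\le s\le n_i$, the BPS system
\begin{equation}\label{taubes}
\Delta u_i=2\sum_k(\Gamma Z)_{ik}(e^{u_k}-1)+4\pi\sum_s\delta_{z_{is}}
\end{equation}
has a unique solution vanishing at infinity. It decays exponentially and gives a BPS field of charge $n$.

\subsection{Results}

Let $T(n)$ be the infimum of $E$ over fields of charge $n$. A {\it minimizer} is a field attaining it. First take $Q_1=Q$ and $Q_2=1$, so that
\[
\Gamma_{ij}=g_i^2\delta_{ij}+g_0^2,
\]
where $g_0$ is the coupling on the D4$'$-brane. Define
\[
\|n\|=2\pi\sum_i\zeta_i|n_i|,\qquad \mu_i=g_i^2\zeta_i,\qquad \mu=\min_i\mu_i,\qquad \kappa=\max_i\mu_i/\mu .
\]
We call the species $i$ {\it light} if $\mu_i=\mu$ and {\it heavy} otherwise. The set of light species is $L$, and $e_i$ is the unit charge of species $i$. For Suyama's parameters all species are light.

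\begin{theorem}
Let $Q_2=1$ and $n\in{\bf Z}^Q$.

(a) If no two heavy species have charges of opposite signs, then $T(n)=\|n\|$. A minimizer exists if and only if all $n_i\ge0$ or all $n_i\le0$, and the minimizers are then the BPS or anti-BPS fields.

(b) Otherwise $\kappa^{-1/2}\|n\|\le T(n)<\|n\|$.
\end{theorem}

\begin{theorem}
Let $Q_2=1$.

(a) Every $n\ne0$ is a finite sum of charges $k^{(s)}$ which have minimizers, with $T(n)=\sum_sT(k^{(s)})$.

(b) A minimizer which is neither BPS nor anti-BPS exists if and only if there are at least two heavy species.

(c) Let $i\neq j$ be heavy and $\sqrt\kappa\le1+\zeta_{\min}/\zeta_{\max}$. Then the charge $e_i-e_j$ has a minimizer, and its energy is strictly less than that of any splitting of this charge. For parameters sufficiently close to Suyama's, no such minimizer is rotationally symmetric.
\end{theorem}

For example, (c) applies when $Q=3$, the gauge couplings are equal, and $\zeta_1<\zeta_2\le\zeta_3\le2\zeta_1$.

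Next take any $Q_1,Q_2$ with Suyama's parameters. The vacuum may now have moduli, so we fix the boundary condition explicitly. For $\nu\in{\bf Z}^{Q_1+Q_2}$ let $T(\nu)$ be the infimum of the energy (\ref{full}) over smooth fields which, outside a compact set, are
\begin{equation}\label{bc}
{\bf A}=\nu\,d\vartheta,\qquad q_i=\sqrt\zeta\,e^{il_i\vartheta},\qquad\tilde q_i=0,\qquad l_i=\tau_i\cdot\nu .
\end{equation}
Here $(r,\vartheta)$ are polar coordinates. Completing squares as in (\ref{bog}) gives Suyama's bound $T(\nu)\ge2\pi\zeta|c(\nu)|$, where $c(\nu)=\sum_il_i$.

\begin{theorem}
If $\gcd(Q_1,Q_2)>1$, then $T(\nu)=2\pi\zeta|c(\nu)|$ for all $\nu$. If $\gcd(Q_1,Q_2)=1$, there is a constant $c_0>0$ with $T(\nu)\ge c_0\sum_i|l_i|$. In that case Suyama's bound fails to be sharp in some sector, unless $Q_1=Q_2=1$.
\end{theorem}

\section{Generalized vortices of arbitrary charge}

\subsection{Cutting and gluing}

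This subsection applies to (\ref{energy}) with any positive definite $\Gamma$. Constants $C$ depend only on the parameters of the theory.

Call a circle of radius at least $1$ {\it $\epsilon$-good} if $\oint\E\,ds\le\epsilon$. For non-smooth fields we discard the null set of radii on which the restriction is not $H^1$. On a good circle the one-dimensional Sobolev inequality gives
\[
\big||q_i|-\sqrt{\zeta_i}\big|+|\tilde q_i|\le C\sqrt\epsilon .
\]
For small $\epsilon$ we can thus write $q_i=(\sqrt{\zeta_i}+F_i)e^{i\chi_i}$, and $A_i=d\chi_i+a_i$ along the circle, where $j_i=-\rho_ia_i$. If $k_i$ is the winding number of $\chi_i$, Stokes' theorem gives
\begin{equation}\label{wind}
\int_{\rm in}(J_i+B_iw_i)=2\pi\zeta_ik_i+\oint w_ia_i=2\pi\zeta_ik_i+O(\epsilon).
\end{equation}
A finite-energy field has arbitrarily large good circles with arbitrarily small $\epsilon$. Hence $n$ in (\ref{charge}) is an integer vector, and it equals $k$ on these circles.

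Extend the data on a good circle to a collar of width $\frac12$, on either side. Keep $\chi_i(\vartheta)$ fixed, and multiply $F_i,a_i,\tilde q_i$ by a linear function of $r$ which goes from $1$ to $0$. This costs energy at most $C\epsilon$ and ends in a pure vacuum. In this way we cap the inside part of the field, and obtain a field of charge $k$. After the gauge transformation $e^{-i\chi}$ we can also fill in the outside part, and obtain a field of charge $n-k$. Therefore
\begin{equation}\label{cut}
T(k)\le E_{\rm in}+C\epsilon,\qquad T(n-k)\le E_{\rm out}+C\epsilon .
\end{equation}
Capping on large circles and mollifying in the Coulomb gauge shows that $T(n)$ is also the infimum over smooth fields which are pure vacuum outside a compact set. Two such fields can be placed side by side. Using also conjugation and the BPS unit vortices, we get
\begin{equation}\label{sub}
T(n+n')\le T(n)+T(n'),\qquad T(-n)=T(n),\qquad T(n)\le\|n\| .
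\end{equation}

\subsection{$Q_2=1$: the improved bound}

We construct a second topological density $\omega$, which counts the charges of a chosen set of light species, and add $2\omega$ to the integrand of (\ref{bog}). This is a calibration argument in the sense of \cite{HL}. The choice below was suggested by Moreau's decomposition of a vector with respect to a cone \cite{Mo}.

Fix a non-empty set $M\subset L$ and a smooth field of finite energy. For a set $I$ of species write $\rho_I=\sum_{i\in I}\rho_i$, and similarly $\zeta_I,j_I,J_I$. At each point define
\begin{equation}\label{theta}
\frac1\theta=\max\Big\{1,\ \max_{I\supset M}\frac{\rho_I}{\zeta_I}\Big\},\qquad
v_i=\begin{cases}\zeta_i-\theta\rho_i&(i\in M),\\ \min(0,\zeta_i-\theta\rho_i)&(i\notin M).\end{cases}
\end{equation}
Since $\sum_iv_i=\min_{I\supset M}(\zeta_I-\theta\rho_I)$, we have
\begin{equation}\label{sumv}
\sum_iv_i\ge0,\qquad\mbox{with equality wherever }\theta<1 .
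\end{equation}
From now on $I$ denotes the point-dependent set $M\cup\{i:v_i<0\}$. Where $\theta<1$, (\ref{sumv}) says that $\theta=\zeta_I/\rho_I$. Put
\[
\eta=\theta j_M+\sum_{i\notin M}\max\Big(0,\theta-\frac{\zeta_i}{\rho_i}\Big)j_i,\qquad
\omega=\sum_{i\in M}\zeta_iB_i+d\eta .
\]
The coefficients in $\eta$ are locally Lipschitz functions of $\rho$, given by finitely many smooth formulas. Almost everywhere we may therefore differentiate the formula which holds at the point. Using $d(j_i/\rho_i)=-B_i$, we find
\[
\omega=B\cdot v+\theta J_I+d\theta\wedge j_I .
\]

Where $\theta=1$, let $\Pi$ be the orthogonal projection of ${\bf C}^Q$ onto ${\bf C}^I$. There $d\theta=0$ almost everywhere. Where $\theta<1$, let $\Pi$ project onto the orthogonal complement of $q|_I$ in ${\bf C}^I$, and write $D_\alpha q|_I=c_\alpha q|_I+\Pi D_\alpha q$ for $\alpha=1,2$. Then $j_I=\rho_I\,{\rm Im}\,c$ and $d\theta=-2\theta\,{\rm Re}\,c$, so
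\[
d\theta\wedge j_I=-2\theta\rho_I\,{\rm Im}(\bar c_1c_2).
\]
This cancels the part of $\theta J_I$ along $q|_I$. In both cases
\begin{equation}\label{omega}
\omega=B\cdot v+\frac\theta2\big(|\Pi D_-q|^2-|\Pi D_+q|^2\big).
\end{equation}

The vector $v$ is bounded, by (\ref{sumv}) and $v_i\le\zeta_i$. It is locally Lipschitz in $w$ and vanishes at $w=0$. Hence $|v|\le C|w|$, and $\omega$ is integrable. Moreover
\[
\omega-\sum_{i\in M}(J_i+B_iw_i)=d(\eta-j_M),
\]
and $|\eta-j_M|\le C|w||Dq|\le C\E$ on good circles. Thus $\int\omega=2\pi\sum_{i\in M}\zeta_in_i$. Adding $2\int\omega$ to (\ref{bog}) and completing the square in $B$ gives our main identity,
\begin{equation}\label{main}
E-2\pi\sum_{i\notin M}\zeta_in_i+2\pi\sum_{i\in M}\zeta_in_i=\int(R_1+R_2+R_3+R_4),
\end{equation}
where
\begin{align*}
R_1&=\tfrac12|B-\Gamma(w+\tilde\rho-2v)|_*^2,\\
R_2&=|D_+q|^2-\theta|\Pi D_+q|^2+\theta|\Pi D_-q|^2+|D_+\tilde q|^2,\\
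R_3&=2v\cdot\Gamma(w-v),\\
R_4&=2v\cdot\Gamma\tilde\rho+2\bar f\cdot\Gamma f .
\end{align*}

All four terms are non-negative. This is clear for $R_1$, and $R_2\ge\theta|\Pi D_-q|^2$ because $\theta\le1$.

Consider $R_3$. Where $\theta=1$, the vector $w-v$ vanishes on $I$ and is non-negative elsewhere, while $v$ is supported on $I$. So $R_3=2g_0^2\sum_iv_i\sum_k(w_k-v_k)\ge0$. Where $\theta<1$, the $g_0^2$ term vanishes by (\ref{sumv}), and $w_i-v_i=-(\theta^{-1}-1)(\zeta_i-v_i)$ on $I$. Using $\sum v_i=0$ once more,
\begin{equation}\label{R3}
R_3=2(\theta^{-1}-1)\sum_i\big(g_i^2v_i^2-(\mu_i-\mu)v_i\big)\ge2(\theta^{-1}-1)\sum_ig_i^2v_i^2 .
\end{equation}
The last step holds because $\mu_i=\mu$ on $M$ and $v_i\le0$ outside $M$. This is the only place where $M\subset L$ is needed.

Finally, the $g_0^2$ terms of $R_4$ are non-negative by (\ref{sumv}), and $v_i+\rho_i\ge\min(\zeta_i,\rho_i)$. Hence
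\begin{equation}\label{R4}
R_4\ge2\sum_ig_i^2\tilde\rho_i(v_i+\rho_i)\ge2\sum_ig_i^2\tilde\rho_i\min(\zeta_i,\rho_i).
\end{equation}

\medskip
\noindent{\it Proof of Theorem 1(a).}
If all charges have one sign, the claim follows from (\ref{bog}) and (\ref{taubes}). Otherwise, replacing $n$ by $-n$ if necessary, the set $M=\{j:n_j<0\}$ is a non-empty subset of $L$. Then (\ref{main}) gives $T(n)\ge\|n\|$, and (\ref{sub}) gives equality.

Suppose that a minimizer exists, and choose $i,j$ with $n_i>0>n_j$. In the Coulomb gauge the field equations are a subcritical semilinear elliptic system with polynomial nonlinearity. The minimizer is therefore smooth, and real analytic \cite{Mor}. Both $q_i$ and $q_j$ have zeros, since they have non-zero winding numbers. All four terms in (\ref{main}) vanish.

No $q_k$ vanishes identically, so (\ref{R4}) gives $\tilde q=0$. Then $R_1=0$ gives
\begin{equation}\label{Beq}
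B=\Gamma(w-2v),
\end{equation}
and so $v$ is analytic. At a zero of $q_j$ we have $v_j=\zeta_j$. Hence $v\ne0$ almost everywhere, and (\ref{R3}) forces $\theta\equiv1$. Now $R_2=0$ gives $D_-q_j=0$. Since $D_+D_-=D^2-B$, comparison with the field equation $-D^2q_j=(\Gamma w)_jq_j$ shows that $B_j=-(\Gamma w)_j$. Together with (\ref{Beq}) this gives
\[
0=(\Gamma(w-v))_j=g_0^2\sum_{k\notin M}\max(w_k,0).
\]
At a zero of $q_i$ the right side is at least $g_0^2\zeta_i$, a contradiction. $\Box$

\medskip
The lower bound in Theorem 1(b) follows at once. The matrix $\Gamma'_{ij}=\sqrt\kappa\,(\mu\delta_{ij}/\zeta_i+g_0^2)$ defines a theory in which all species are light. It satisfies $\kappa^{-1/2}\Gamma'\le\Gamma\le\kappa^{1/2}\Gamma'$, so $\E\ge\kappa^{-1/2}\E'$ pointwise. Thus for every $n$
\begin{equation}\label{lower}
T(n)\ge\kappa^{-1/2}\|n\| .
\end{equation}

\subsection{$Q_2=1$: attraction between heavy species}

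We now show that a heavy vortex attracts an antivortex of another heavy species. The form of the interaction is the one suggested by the point-source picture \cite{Sp}. What has to be proved is the error estimate and the sign of the coefficient.

Let $i$ be heavy, and let $u$ solve (\ref{taubes}) for the charge $e_i$ with the zero at the origin. By uniqueness $u$ is radial. Apply (\ref{main}) to this vortex with $M=L$. The left side vanishes, so $R_1=0$. Since $B=\Gamma w$, this means $v\equiv0$. By (\ref{theta}), all light components of $u$ equal $u_L:=-\log\theta$, and
\begin{equation}\label{cone}
u_L\ge0,\qquad u_L\ge u_k\quad\mbox{for all }k .
\end{equation}

Let $V\subset{\bf R}^Q$ be the space of vectors which are constant on $L$, with the inner product $\la x,y\ra=\sum\zeta_kx_ky_k$. The operator
\[
(\Gamma Zx)_k=\mu_kx_k+g_0^2\sum_l\zeta_lx_l
\]
is self-adjoint and preserves $V$. Let $\mu'$ be the smallest heavy $\mu_k$. The equation $g_0^2\sum_k\zeta_k/(\lambda-\mu_k)=1$ has a root $\lambda\in(\mu,\mu')$. It is an eigenvalue, with eigenvector $\xi_k=1/(\lambda-\mu_k)$. This vector is positive on the light species and negative on the heavy ones. The diagonal part has only one eigenvalue below $\mu'$ on $V$, and the rest of the operator is non-negative. So all other eigenvalues on $V$ are at least $\mu'$. Put $m=\sqrt{2\lambda}$, and fix $m'$ with
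\[
m<m'<\min(\tfrac32m,\sqrt{2\mu'}).
\]

At infinity $\Delta u=2\Gamma Zu+O(|u|^2)$. In the norm of $V$ we thus have $\Delta|u|\ge(m^2-o(1))|u|$. The maximum principle and elliptic estimates give $|u|+|\nabla u|=O(e^{-3mr/4})$. Define
\[
p_k=1-e^{u_k},\qquad \sigma_k=|Dq_k|^2/\zeta_k+p_k(\Gamma Zp)_k=O(e^{-3mr/2}).
\]
The identity $\Delta\rho_k=2|Dq_k|^2-2(\Gamma w)_k\rho_k$ becomes
\begin{equation}\label{source}
(-\Delta+2\Gamma Z)p=2\sigma .
\end{equation}
Solve it in each eigendirection by convolution with the Green function. The components of $p$ orthogonal to $\xi$ are $O(e^{-m'r})$. For the component along $\xi$, recall that the mean of the Bessel function $K_0(m|x-y|)$ over the circle $|y|=t<|x|$ is $K_0(m|x|)I_0(mt)$. For $r\ge1$ this gives
\begin{equation}\label{tail}
\la\xi,p\ra=sK_0(mr)+O(e^{-m'r}),\qquad s=\frac1\pi\int I_0(m|x|)\la\xi,\sigma\ra .
\end{equation}

We claim that $s<0$. Since $\sum\zeta_k\xi_k=g_0^{-2}$, the inequalities (\ref{cone}) give
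\[
\varphi:=\la\xi,u\ra=g_0^{-2}u_L+\sum_{k\notin L}\zeta_k|\xi_k|(u_L-u_k)\ge g_0^{-2}u_L\ge0 .
\]
Also $e^{u_k}-1-u_k\ge0$, and $\xi_k<0$ for heavy $k$. Away from the origin we therefore have
\[
\Delta\varphi=m^2\la\xi,e^u-1\ra\le m^2\varphi+Cu_L^2\le(m^2+Cu_L)\varphi .
\]
The function $\varphi$ tends to $+\infty$ at the origin, so it is positive by the strong maximum principle. Take $m''\in(m,m')$. Since $u_L\to0$, comparison outside a large disc gives $\varphi\ge c\,K_0(m''r)$ with $c>0$. On the other hand $\varphi=-sK_0(mr)+O(e^{-m'r})$ by (\ref{tail}). Hence $s<0$.

\medskip
\noindent{\it Proof of Theorem 1(b).}
Let $i,j$ be heavy with $n_i>0>n_j$. Let $(A,q)$ be the vortex above. Let $(A',q')$ be the BPS vortex of charge $e_j$, centred at a distance $R$, with its own $p',\sigma'$ and $s'<0$. Consider the product field of charge $e_i-e_j$ with gauge field $A-A'$, scalars $q_k\bar q'_k/\sqrt{\zeta_k}$ and $\tilde q=0$.

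One factor is annihilated by $D_+$ and the other by $D_-$. The gradient energy density therefore has no cross term, and equals
\[
\sum_k\big((1-p_k')|Dq_k|^2+(1-p_k)|Dq'_k|^2\big).
\]
The magnetic field is $\Gamma Z(p-p')$, and $w=Z(p+p'-pp')$, with the product taken componentwise. Substitution in (\ref{energy}) gives the exact formula
\[
E=2\pi(\zeta_i+\zeta_j)-\int\big(\la p',\sigma\ra+\la p,\sigma'\ra\big)+\frac12\int\la pp',\Gamma Z\,pp'\ra .
\]
The last integral and the components orthogonal to $\xi$ contribute $O(e^{-m'R})$. By (\ref{tail}) and the same mean value formula,
\begin{equation}\label{attract}
E=2\pi(\zeta_i+\zeta_j)-\frac{2\pi ss'}{\la\xi,\xi\ra}K_0(mR)+O(e^{-m'R}).
\end{equation}
Since $ss'>0$, taking $R$ large shows that $T(e_i-e_j)<\|e_i-e_j\|$. By (\ref{sub}),
\[
T(n)\le T(e_i-e_j)+\|n-e_i+e_j\|<\|n\| .
\]
The lower bound is (\ref{lower}). $\Box$

\subsection{$Q_2=1$: non-BPS bound states}

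Call $n\ne0$ {\it irreducible} if $T(n)<T(k)+T(n-k)$ for all $k\ne0,n$. By (\ref{lower}) only finitely many $k$ have $T(k)\le T(n)+1$, so the inequality then holds with a uniform margin. We show that an irreducible charge has a minimizer. The argument follows the concentration-compactness method \cite{Li}, as used for topological solitons in \cite{LY}.

Take a minimizing sequence of smooth fields which are pure vacuum outside compact sets. We first show that there is an $\epsilon_1>0$ such that each of them has energy at least $\epsilon_1$ in some disc of radius $2$. If a field has no such disc, draw about each point of ${\bf Z}^2$ an $\epsilon_1$-good circle of radius between $1$ and $2$. These circles divide the plane into cells. Each cell lies in one of the discs, and its boundary lies on a bounded number of circles. The winding number of $q_i$ around a cell is
\[
\frac1{2\pi}\Big(\oint\frac{j_i}{\rho_i}+\int B_i\Big)=O(\sqrt{\epsilon_1}),
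\]
so it is zero when $\epsilon_1$ is small. Summing over the cells gives $n=0$, which is excluded.

Translate these discs to the origin. Use the Coulomb gauge with $\|\nabla A\|_{L^2}=\|B\|_{L^2}$ in which $A$ has mean zero on the unit disc. The sequence is then bounded in $H^1_{\rm loc}$. Along a subsequence the fields converge weakly to a field with $E\le T(n)$, and the energy densities converge weakly to a finite measure. It remains to find the charge of the limit.

Fix a small $\epsilon$. For every large $R$, all late members of the sequence have energy at most $\epsilon$ in the annulus $R<r<R+1$. Each therefore has an $\epsilon$-good circle there, with some winding vector $k$. By (\ref{cut}),
\begin{align*}
T(k)+T(n-k)&\le T(n)+C\epsilon+o(1),\\
T(n-k)&\le T(n)-\epsilon_1+C\epsilon+o(1).
\end{align*}
The first inequality forces $k=0$ or $k=n$, and the second excludes $k=0$. Let $\psi$ be a smooth cutoff which falls from $1$ to $0$ across the annulus. By (\ref{wind}),
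\[
\int\psi\,(J_i+B_iw_i)=2\pi\zeta_in_i+O(\epsilon).
\]
The left side equals $\int(\psi\zeta_iB_i-d\psi\wedge j_i)$, which is continuous under weak $H^1_{\rm loc}$ convergence. Passing to the limit and letting $R\to\infty$, we see that the limit field has charge $n$. It is a minimizer.

\medskip
\noindent{\it Proof of Theorem 2.}
(a) Split $n$ as long as this can be done without changing the sum of the values of $T$. By (\ref{lower}) the process stops, and the final pieces are irreducible.

(b) With at most one heavy species, Theorem 1(a) covers every sector. With two heavy species $i,j$, apply (a) to $e_i-e_j$. Theorem 1(b) and the triangle inequality show that some piece $k$ has $T(k)<\|k\|$. Its minimizer is neither BPS nor anti-BPS, since those fields have energy $\|k\|$.

(c) Let $n=e_i-e_j$. The splitting into $e_i$ and $-e_j$ costs $\|n\|>T(n)$. Every other non-trivial splitting satisfies
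\[
\|k\|+\|n-k\|\ge\|n\|+4\pi\zeta_{\min}\ge(1+\zeta_{\min}/\zeta_{\max})\|n\|\ge\sqrt\kappa\,\|n\| .
\]
By (\ref{lower}) it also costs at least $\|n\|$. Thus $n$ is irreducible.

A rotationally symmetric field has, in a suitable gauge, the form
\[
q_k=h_k(r)e^{in_k\vartheta},\qquad\tilde q_k=\tilde h_k(r)e^{-in_k\vartheta},\qquad A_k=\alpha_k(r)\,d\vartheta .
\]
Suppose that there were minimizers of this form along a sequence of parameters tending to Suyama's. They are bounded in $H^1_{\rm loc}$. A weak limit has the same form and finite energy, so its charge is $n$. Its energy in Suyama's theory is at most $\|n\|$. This contradicts Theorem 1(a). $\Box$

\subsection{General $Q_1$ and $Q_2$}

We now prove Theorem 3. Put $\delta=\gcd(Q_1,Q_2)$. As before $T$ is even and subadditive. If $\nu_1$ and $\nu_2$ are the sums of the entries of $\nu$ over the two stacks, then $c(\nu)=Q_2\nu_1-Q_1\nu_2\in\delta{\bf Z}$.

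\medskip
\noindent{\it The case $\delta>1$.}
Any numbers $x_i\ge0$ with $\sum\tau_i(x_i-\zeta)=0$ define a vacuum $q_i=\sqrt{x_i}$. The path $q_i=\sqrt{(1-t^2)x_i+t^2\zeta}$, $0\le t\le1$, is smooth and consists of vacua. Traversing it with $t=\log(r/R)/\log R$ on $R<r<R^2$ costs energy $O(1/\log R)$. So we may replace $\sqrt\zeta$ by $\sqrt{x_i}$ in (\ref{bc}) without changing $T$.

We choose $x$ by the north-west corner rule of the transportation problem. Divide $[0,Q_1Q_2]$ into $Q_1$ intervals of length $Q_2$, one for each D4-brane. Divide it also into $Q_2$ intervals of length $Q_1$, one for each D4$'$-brane. Let $x_i/\zeta$ be the length of the overlap of the two intervals belonging to $i$. The intersections with $x_i>0$ form a forest with $\delta$ components. Each component contains $Q_1/\delta$ D4-branes and $Q_2/\delta$ D4$'$-branes.

Let $\nu$ be the indicator vector of a component. It generates an unbroken $U(1)$, whose flux can be spread over a disc of radius $R$ at the cost $O(R^{-2})$. Thus $T(\nu)=0$, and the same holds after any permutation of the branes within each stack. Since $\delta>1$, the differences of these vectors include all differences of two unit vectors in one stack. The vectors therefore generate the lattice $\{c=0\}$, and $T$ vanishes on this lattice.

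All division points are multiples of $\delta$, and by B\'ezout's identity two of them are at distance $\delta$. Hence $x_j=\delta\zeta$ for some $j$. Set the hypermultiplets outside the forest to zero. What remains is a theory (\ref{energy}) with FI-parameters $x_i$, together with free photons. Its BPS vortex of charge $e_j$ has energy $2\pi\delta\zeta$. Because the graph is a forest, there is an integer vector $\nu^0$ with $\tau_i\cdot\nu^0=\delta_{ij}$ on it. Cap the vortex as in section 3.1, and spread out whatever free photon flux is needed to reach $\nu^0$. This gives $T(\nu^0)\le2\pi\delta\zeta$. Moreover
\[
\zeta c(\nu^0)=\sum_ix_i\,\tau_i\cdot\nu^0=\delta\zeta .
\]
Every $\nu$ differs from $(c(\nu)/\delta)\nu^0$ by an element of $\{c=0\}$. So $T(\nu)\le2\pi\zeta|c(\nu)|$, as required.

\medskip
\noindent{\it The case $\delta=1$.}
Work in the span of the $\tau_i$, and let $b^\perp$ be the projection of $b$ onto it. Define
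\[
\Lambda=\sum_i(\rho_i+\tilde\rho_i)\tau_i\tau_i^T,\qquad S=(1+\Lambda)^{-1},\qquad{\bf j}=\sum_i\tau_i(j_i-\tilde j_i).
\]
Sum ${\cal D}_a$ over a non-empty proper subset of the branes, with $N_1$ and $N_2$ members in the two stacks. The result is $\zeta(N_1Q_2-N_2Q_1)$ plus terms $\pm(\rho_i-\tilde\rho_i)$ from the intersections which leave the subset. By coprimality the integer $N_1Q_2-N_2Q_1$ is not zero. Hence, when $|{\cal D}|$ is small, the intersections with $\rho_i+\tilde\rho_i\ge\zeta/(2Q_1Q_2)$ connect all the branes. There are thus constants $c_1,c_2>0$ such that $|{\cal D}|\le c_1$ implies $\Lambda\ge c_2$.

Choose a smooth function $G$ on $[0,1]$ with $G(y)=1/(1-y)$ for $y\le1/(1+c_2)$. From $(\rho_i+\tilde\rho_i)|S\tau_i|^2\le1$ we get
\[
|S{\bf j}|+|S\,d\Lambda|\le C(|Dq|+|D\tilde q|).
\]
Also $dS=-S\,d\Lambda\,S$ and $d{\bf j}=\sum\tau_i(J_i-\tilde J_i)-\Lambda b^\perp$. Therefore
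\[
b^\perp+d\big(G(S)S\,{\bf j}\big)=\big[1-G(S)(1-S)\big]b^\perp+O(|Dq|^2+|D\tilde q|^2).
\]
The bracket is bounded and vanishes when $|{\cal D}|\le c_1$. So the right side is bounded by $C\E$. The current ${\bf j}$ has compact support, and integration gives $|\int b^\perp|\le CE$. Since $2\pi l_i=\tau_i\cdot\int b^\perp$, this is the claimed bound.

If $Q_1Q_2>1$, the difference of two unit vectors in one stack has $c=0$ and $l\ne0$. Suyama's bound is not sharp in that sector. $\Box$

\section{Discussions}

We have found the least energy of every topological sector in both families of examples considered in \cite{Su}. For $Q_2=1$ it is $2\pi\zeta\sum|n_i|$. In the D0-brane interpretation, branes and anti-branes on different intersections have no classical binding energy, and their masses simply add. This resembles the additivity used in brane--anti-brane models of non-extremal black holes \cite{HLM}. For $Q_1=Q_2=Q\ge2$ one has $c=QN$, where $N$ is the D0-brane number defined in \cite{Su}. The least energy is then $2\pi\zeta Q|N|$, and it does not depend on the other winding numbers.

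The additivity for $Q_2=1$ is not a consequence of supersymmetry alone. For $Q\ge3$ a generic choice of FI-parameters leaves at least two heavy species, and non-BPS minimizers appear. Taubes' equivalence of the first- and second-order equations thus fails in these self-dual theories even for absolute minima of the energy.

Our results are classical and hold on the plane, and they do not address the counting of quantum states. We have not computed the binding energy in Theorem 1(b), nor the exact value of $T$ in general sectors for coprime $Q_1,Q_2\ge2$. It also remains open whether Suyama's theory with $Q_2=1$ has non-BPS local minima.

\end{document}
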